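\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A short proof of the graphon law of large numbers\\ for co-evolutionary voter models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the three voter models on dense dynamic random graphs of Baldassarri, Braunsteins, den Hollander and Mandjes, and give a short self-contained proof of their functional law of large numbers in the space of graphons. The idea is to let a vertex find a random neighbour by \emph{trial and error}. Its opinions then depend on a finite branching tree of other vertices, whose law does not involve the size of the graph. This tree defines the limit, shows that the limit is unique, and reduces convergence to the birthday problem. Neither degrees nor discrepancies between coupled graphs need to be estimated. The same tree gives a law of large numbers, in the unlabelled cut metric, for the nonlinear model that those authors left open.
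\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

In a \emph{co-evolutionary} voter model the vertices copy the opinions of their neighbours, while the edges switch on and off according to the opinions at their ends. Because of this two-way feedback, neither the vertices nor the edges are independent. Rigorous results for dense graphs include \cite{BS17}, \cite{AdHR25} and \cite{BBdHM24}. The main theorem of Baldassarri, Braunsteins, den Hollander and Mandjes \cite{BBdHM24} says that the graph, with its vertices suitably sorted, follows a deterministic path of graphons as its size tends to infinity. It is stated for one model with one-way feedback and two models with two-way feedback \cite[Theorems 2.2, 3.1 and 4.1]{BBdHM24}.

For two-way feedback, their proof couples the whole system to a \emph{mimicking process} with independent vertices. It bounds all degrees from below, bounds the numbers of vertex and edge discrepancies in terms of each other on short time windows, and solves the resulting recursion. Convergence of the mimicking process comes from a separate theorem \cite[Theorem 3.10]{BdHM22}, and the limit equation is treated locally through the Cauchy--Kovalevskaya theorem. The method was recently extended to epidemics in \cite{BBdHM26}. Related limits were obtained by Bayraktar and Wu \cite{BW21}, by coupling, for jump rates that are not normalised by the degree, and by Ganguly, Spiliopoulos and Sussman \cite{GSS25} for a discrete-time model with this normalisation. In all these works a vertex interacts with an average over its entire neighbourhood, and this average has to be controlled.

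A voter, however, needs only \emph{one} neighbour per update. We use this observation to prove the theorem for all three models at once, without ever forming a neighbourhood average in the finite graph.

\subsection{General strategy}

\noindent
\underline{\emph{Step 1: Find neighbours by trial and error.}}
A vertex that updates tries uniformly chosen vertices until it meets a neighbour. It stops at the latest when it meets an edge that was present initially and is never resampled. This takes a geometric number of trials, whatever the opinions are.

\medskip\noindent
\underline{\emph{Step 2: Trace the trials backwards in time.}}
The vertices tried, those that they tried earlier, and so on, form a finite branching tree, unless some vertex occurs twice. In a large graph this is unlikely. Hence a fixed number of vertices behave like the roots of independent trees.

\medskip\noindent
\underline{\emph{Step 3: Pass to graphons.}}
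Two vertices suffice to control the sorting, and four suffice to control the cut norm.

\medskip
The ingredients are classical. Step 1 is rejection sampling \cite{vN51}. Tracing opinions backwards is the basis of voter model duality \cite{HL75}. Proofs of propagation of chaos by trees come from kinetic theory, see \cite{S91} and especially \cite{GM97}. For the solution of fixed-point and mean-field equations on trees, see \cite{AB05}, \cite{MSS20}. Four-cycles control the cut norm as in \cite{CGW89}, and graphon limits of co-evolving networks are deduced from finite samples in \cite{GSS25}. Our contribution is the observation in Step 1, which makes the tree method applicable despite the feedback and the division by the degree.

\subsection{Key definitions}

Fix $T>0$. An \emph{opinion path} is a c\`adl\`ag function $x\colon[0,T]\to\{+,-\}$. Its \emph{type} and its \emph{key} at time $t$ are
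\[
u_x(t)=\int_0^t \dd s\,\eee^{-s}\,\one\{x(t-s)=+\},\qquad z_x(t)=u_x(t)+2\cdot\one\{x(t)=-\}.
\]
The type lies in $[0,1]$ and is $1$-Lipschitz in $t$. We have $u_x(t)=\phi(z_x(t))$, where $\phi(z)=z-2\cdot\one\{z\ge2\}$ is $1$-Lipschitz on $[0,1]\cup[2,3]$.

The graph $G_n(t)$ has vertex set $[n]=\{1,\dots,n\}$ and adjacency matrix $(A_{ij}(t))$. Vertex $i$ has opinion path $x_i$, type $u_i$ and key $z_i$. At time $t$ we rank the vertices by increasing key, breaking ties by index. So $+$ precedes $-$, and equal opinions are ordered by type, as in \cite[Assumption 4]{BBdHM24}. The \emph{empirical graphon} $h^{G_n(t)}(a,b)$ is the indicator that the vertices of ranks $\lceil na\rceil$ and $\lceil nb\rceil$ are adjacent. It belongs to the space $\cW$ of symmetric measurable functions $[0,1]^2\to[0,1]$, which carries the cut distance
\[
d_\square(h,h')=\sup_{S,S'\subseteq[0,1]}\Big|\int_{S\times S'}\dd a\,\dd b\,[h(a,b)-h'(a,b)]\Big|.
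\]
For a law $\mu$ on opinion paths, put
\begin{equation}\label{eq:F}
F(t;z)=\mu\{x\colon z_x(t)\le z\},\qquad Q(t;a)=\inf\{z\colon F(t;z)\ge a\},\qquad \bar F(t;a)=\phi(Q(t;a)),
\end{equation}
where $a\in(0,1]$. Thus $F$ encodes the joint law of opinion and type, and $\bar F$ is the generalised inverse used in \cite{BBdHM24}. We write $F_n,Q_n,\bar F_n$ when $\mu$ is replaced by $\frac1n\sum_i\delta_{x_i}$. Note that $\bar F_n(t;a)$ is the type of the vertex of rank $\lceil na\rceil$.

\subsection{Outline}

Section~\ref{sec:main} defines the models, states and proves the theorems, and treats the nonlinear model. Section~\ref{sec:concl} discusses the scope of the method. Appendix~\ref{appA} covers the boundary case of an empty initial graph, and Appendix~\ref{appB} matches our description of the limit with the forward equations in \cite{BBdHM24}.

\section{The three models: one-way and two-way feedback}\label{sec:main}

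The initial opinions are i.i.d. In a \emph{layer} with parameters $\pi_+,\pi_-\in[0,1]$, each pair $ij$ starts active with probability $p_0$, independently, and has its own rate-$1$ Poisson clock. At a ring the pair is made active with probability $\frac12(\pi_{x_i}+\pi_{x_j})$, and inactive otherwise. The models of \cite{BBdHM24} are the following.
\begin{itemize}
\item \emph{First model.} $G_n$ is a single layer. The opinions flip independently, at rates $\gamma_{-+}$ and $\gamma_{+-}$. We realise the flips at rings of vertex clocks of rate $\beta=\gamma_{-+}+\gamma_{+-}$.
\item \emph{Second model.} $G_n$ is a single layer. At the rings of its own rate-$\beta$ Poisson clock, each vertex copies a uniformly chosen neighbour in $G_n$. An isolated vertex keeps its opinion.
\item \emph{Third model.} The vertices behave as in the second model. There are $q$ layers of each colour $c\in\{g,r\}$, with parameters $\pi^c_\pm$, driven by independent randomness. A pair is an edge of $G_n$ when it is active in all layers of one colour and in no layer of the other.
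\end{itemize}
In the last two models we disregard the trivial parameter values for which no edge can ever be present. We write $\kappa$ for the number of layers.

\subsection{Preparations}

\noindent
\underline{\emph{Edges.}} The \emph{edge data} $\omega_{ij}$ of a pair consist, for each layer, of the initial state, the ring times, and a uniform mark in $[0,1]$ for each ring. They are i.i.d.\ over pairs. A ring at time $s$ makes the layer active precisely when its mark is at most $\frac12(\pi_{x_i(s-)}+\pi_{x_j(s-)})$. Hence
\[
A_{ij}(t)=A_t(\omega_{ij};x_i,x_j)
\]
for a fixed function $A_t$ that uses the two paths on $[0,t)$ only. For \emph{deterministic} paths $x,x'$ and a copy $\omega$ of the edge data,
\begin{equation}\label{eq:mean}
\E\,A_t(\omega;x,x')=H(t;u_x(t),u_{x'}(t)).
\end{equation}
Indeed, the last ring of a layer before $t$ is at $t-s$ with density $\eee^{-s}$, and there is none with probability $\eee^{-t}$. For a single layer this gives \eqref{eq:mean} with
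\begin{equation}\label{eq:H}
H(t;u,v)=p_0\eee^{-t}+\pi_-(1-\eee^{-t})+\tfrac12(\pi_+-\pi_-)(u+v).
\end{equation}
In the third model, independence of the layers gives $H=H_g^q(1-H_r)^q+H_r^q(1-H_g)^q$, where $H_c$ is \eqref{eq:H} with parameters $\pi^c_\pm$. Let $L$ be a Lipschitz constant of $H$ in each variable on $[0,T]\times[0,1]^2$.

Call $\omega$ \emph{permanent} if the edge is present at time $0$ and none of its $\kappa$ clocks rings in $[0,T]$. In that case $A_t(\omega;x,x')=1$ for all $t,x,x'$. This event has probability
\[
\ell=H(0;0,0)\,\eee^{-\kappa T}.
\]
For two-way feedback we first assume that $\ell>0$, i.e., $p_0>0$ in the second model and $0<p_0<1$ in the third. The degree bound in \cite[Lemma C.1]{BBdHM24} needs this as well. We remove the assumption in Appendix~\ref{appA}.

\medskip\noindent
\underline{\emph{Candidate limit.}} For a law $\nu$ on opinion paths, put
\begin{equation}\label{eq:alpha}
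\alpha_\nu(t;u)=\frac{\int\nu(\dd x)\,\one\{x(t)=+\}\,H(t;u,u_x(t))}{\int\nu(\dd x)\,H(t;u,u_x(t))}.
\end{equation}
Let $\Gamma\nu$ be the law of the path $x$ that starts from the initial law and, at each ring $t$ of a rate-$\beta$ clock, takes opinion $+$ with probability $\alpha_\nu(t;u_x(t))$ and opinion $-$ otherwise. A vertex of the mimicking process in \cite{BBdHM24} evolves in this way, with $\alpha$ computed from its own law. In the second and third model we therefore let $\mu$ be the solution of
\begin{equation}\label{eq:fix}
\mu=\Gamma\mu
\end{equation}
(see Theorem~\ref{thm:unique}). In the first model $\mu$ is the law of $x_1$. With $F$ and $\bar F$ as in \eqref{eq:F}, the candidate limit is
\[
g^{[F]}(t;a,b)=H\big(t;\bar F(t;a),\bar F(t;b)\big).
\]

\subsection{Main results: Theorems~\ref{thm:lln}--\ref{thm:unique}}

The first theorem contains \cite[Theorems 2.2, 3.1 and 4.1]{BBdHM24}. It also gives the law of large numbers for the density of opinion $+$, which equals $F_n(t;z)$ for $z\in[1,2)$.

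\begin{theorem}\label{thm:lln}
In each of the three models, as $n\to\infty$,
\[
\sup_{t\le T}\int_0^3\dd z\,|F_n(t;z)-F(t;z)|\to0,\qquad \sup_{t\le T}d_\square\big(h^{G_n(t)},g^{[F]}(t)\big)\to0
\]
in probability. In particular, $h^{G_n}\Rightarrow g^{[F]}$ in the Skorokhod space $D((\cW,d_\square),[0,T])$.
\end{theorem}

The second theorem shows that the limit is well defined on all of $[0,T]$.

\begin{theorem}\label{thm:unique}
In the second and third model, \eqref{eq:fix} has exactly one solution.
\end{theorem}

\begin{remark}
In \cite{BBdHM24} the forward equations are written for the density of $y_i(t)=\eee^{-t}y_i(0)+u_i(t)$, where $y_i(0)$ is an auxiliary variable with an analytic density. Neither the dynamics nor the ranking involves $y_i(0)$, and the arguments of $H$ and $\alpha$ there are the types $u_i(t)$. We accordingly take $F$ to be the law of opinion and type. This reading is forced: with $y_i$ in place of $u_i$, the graphon $g^{[F]}(0)$ would in general not be constant, although $G_n(0)$ is an Erd\H{o}s--R\'enyi graph. No analyticity is needed below.
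\end{remark}

\subsection{Proof of the main theorems}

\subsubsection{The tree}\label{sec:tree}

Consider the second or third model. Attach to each ring of each vertex an independent sequence of i.i.d.\ uniform elements of $[n]$, called \emph{candidates}, and let the vertex copy the first candidate that is currently its neighbour, if there is one. This is a uniform neighbour, so the law of the model is unchanged.

The following object describes what happens when no candidate is ever repeated. In a \emph{tree with horizon $t$}, the root has an initial opinion and a rate-$\beta$ clock. For each ring $s<t$ it has an infinite sequence of children. Each of these is the root of a tree with horizon $s$, and is joined to its parent by a copy of the edge data. The tree is built generation by generation from independent ingredients. The \emph{pruned tree} keeps, in every sequence, only the children up to and including the first one whose edge data are permanent.

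\begin{lemma}\label{lem:finite}
The pruned tree with horizon $t$ has on average $\eee^{\beta t/\ell}$ nodes. In particular, it is almost surely finite.
\end{lemma}

\begin{proof}
Each ring retains on average $1/\ell$ children. So the mean number $m_d(t)$ of nodes at depth $d$ satisfies $m_0=1$ and $m_d(t)=(\beta/\ell)\int_0^t\dd s\,m_{d-1}(s)$. Hence $m_d(t)=(\beta t/\ell)^d/d!$.
\end{proof}

Give each node an opinion path $x$, up to its horizon, as follows. The path starts at the initial opinion and is constant between rings. At a ring $s$ whose children have edge data $\omega^1,\omega^2,\dots$ and paths $x^1,x^2,\dots$, set
\begin{equation}\label{eq:rule}
x(s)=x^M(s),\qquad M=\min\{m\colon A_s(\omega^m;x,x^m)=1\}.
\end{equation}
The right-hand side uses $x$ before time $s$ only, and never looks beyond the first permanent edge. So the path of any node is computed in finitely many steps from its own pruned tree, starting at the leaves. Let $\mu$ be the law of the path of the root for horizon $T$. Section~\ref{sec:unique} shows that this agrees with \eqref{eq:fix}.

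\begin{lemma}\label{lem:indep}
Take $k$ distinct vertices of $[n]$. The joint law of their $k$ opinion paths and the $\binom k2$ edge data between them is within total variation distance $k\,\eee^{\beta T/\ell}/\sqrt n$ of the law under which all these objects are independent and the paths have law $\mu$.
\end{lemma}

\begin{proof}
We explore the finite system. Declare the $k$ vertices discovered, with horizon $T$, and reveal the edge data between them. Whenever a vertex is discovered, reveal its initial opinion and its clock. Process the vertices in order of discovery. To process $i$, read for each of its rings $s$ before its horizon the candidates $j$ one by one. If $j$ has been discovered already, \emph{abort}. Otherwise declare $j$ discovered, as a child of $i$ with horizon $s$, and reveal $\omega_{ij}$. Move on to the next ring once $\omega_{ij}$ is permanent.

Until the exploration aborts, every variable that it reads is read for the first time, and so is independent of what came before. The exploration therefore has the same law as the following experiment. Take $k$ independent pruned trees, with independent edge data between the roots. Label the roots by the given vertices and all other nodes by independent uniform elements of $[n]$, and abort at the first repeated label.

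If there is no abort, then the true paths of the discovered vertices obey \eqref{eq:rule} up to their horizons. By induction from the leaves, they are the paths computed on the trees. So the total variation distance is at most the probability of a repeated label. If the $k$ pruned trees have $N$ nodes in total, then this probability is at most
\begin{equation}\label{eq:birthday}
\E\min\{1,N^2/n\}\le \E N/\sqrt n,
\end{equation}
and Lemma~\ref{lem:finite} gives $\E N=k\,\eee^{\beta T/\ell}$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

Suppose that the children of a node carry independent paths with law $\nu$, restricted to their horizons. Condition on the clock of the node and on its path $x$ before a ring $s$. The pairs $(\omega^m,x^m)$ in \eqref{eq:rule} are then i.i.d., with independent components. By \eqref{eq:mean},
\[
\PP\big(x^M(s)=+\big)=\PP\big(x^1(s)=+\ \big|\ A_s(\omega^1;x,x^1)=1\big)=\alpha_\nu(s;u_x(s)).
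\]
In short, \emph{children with law $\nu$ produce a parent with law $\Gamma\nu$.}

Deleting the rings of the root from time $s$ onwards turns a tree with horizon $T$ into a tree with horizon $s$. So a child with horizon $s$ has law $\mu$ restricted to $[0,s]$, and therefore $\mu=\Gamma\mu$.

Now let $\nu=\Gamma\nu$. Give the nodes at depth $d$ independent paths with law $\nu$, and apply \eqref{eq:rule} at all smaller depths. The root then has law $\Gamma^d\nu=\nu$. Its path is the original one unless the pruned tree reaches depth $d$. By Lemma~\ref{lem:finite}, the probability of this tends to $0$ as $d\to\infty$. Hence $\nu=\mu$. \qed

\subsubsection{Proof of Theorem~\ref{thm:lln}}\label{sec:lln}

Let $\varepsilon_n$ be the total variation distance in Lemma~\ref{lem:indep} for $k=4$, so that $\varepsilon_n\to0$. In the first model the paths and the edge data are independent from the outset, and $\varepsilon_n=0$.

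\medskip\noindent
{\it Step I: two error terms.} For $i,j\in[n]$, let $B_{ij}(t)=A_{ij}(t)-H(t;u_i(t),u_j(t))\in[-1,1]$, and put
\[
R_n(t)=\frac1{n^2}\max_{S,S'\subseteq[n]}\Big|\sum_{i\in S,\,j\in S'}B_{ij}(t)\Big|,\qquad
W_n(t)=\int_0^3\dd z\,|F_n(t;z)-F(t;z)|.
\]
The cut norm of a step function is attained on unions of steps. So $R_n(t)$, which does not depend on the ranking, is the cut distance between $h^{G_n(t)}$ and $(a,b)\mapsto H(t;\bar F_n(t;a),\bar F_n(t;b))$. Moreover, $W_n(t)=\int_0^1\dd a\,|Q_n(t;a)-Q(t;a)|$, since both sides are the area between the same two monotone curves. As $H$ and $\phi$ are Lipschitz and $d_\square$ is bounded by the $L^1$ distance,
\begin{equation}\label{eq:split}
d_\square\big(h^{G_n(t)},g^{[F]}(t)\big)\le R_n(t)+2L\,W_n(t).
\end{equation}

\medskip\noindent
{\it Step II: a fixed time.} The difference $F_n(t;z)-F(t;z)$ is the average of the variables $\one\{z_i(t)\le z\}-F(t;z)$. Under the independent law of Lemma~\ref{lem:indep}, the product of two distinct ones has mean zero. Hence
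\[
\E\big[(F_n(t;z)-F(t;z))^2\big]\le \frac1n+2\varepsilon_n,\qquad\text{and so}\qquad \E\,W_n(t)\to0.
\]
The matrix $B=B(t)$ is symmetric, so its operator norm satisfies $nR_n(t)\le\|B\|\le(\operatorname{tr}B^4)^{1/4}$. For distinct $i,j,k,l$, the product $B_{ij}B_{jk}B_{kl}B_{li}$ has mean zero under the independent law: given the paths, its factors are independent, and they are centred by \eqref{eq:mean}. At most $6n^3$ quadruples have a repeated index. Hence
\[
\E\big[R_n(t)^4\big]\le\frac1{n^4}\sum_{i,j,k,l}\E[B_{ij}B_{jk}B_{kl}B_{li}]\le\frac6n+2\varepsilon_n\to0.
\]

\medskip\noindent
{\it Step III: all times.} Divide $[0,T]$ into finitely many intervals of length $\Delta$. By the law of large numbers for Poisson variables, with probability tending to $1$ each interval contains at most $2\beta\Delta n$ vertex rings and at most $\kappa\Delta n^2$ edge rings. On this event, for $s,t$ in the same interval,
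\begin{align*}
|R_n(t)-R_n(s)|&\le\frac1{n^2}\sum_{i,j}|B_{ij}(t)-B_{ij}(s)|\le(2\kappa+3L)\Delta,\\
|W_n(t)-W_n(s)|&\le\frac1n\sum_i|z_i(t)-z_i(s)|+\int\mu(\dd x)\,|z_x(t)-z_x(s)|\le(2+6\beta)\Delta,
\end{align*}
because a key moves at speed at most $1$ and jumps by at most $2$ at a ring. Apply Step II at the endpoints of the intervals, and then let $\Delta\downarrow0$. This gives $\sup_{t\le T}[R_n(t)+W_n(t)]\to0$ in probability, and both limits follow from \eqref{eq:split}.

Finally, $\int_0^1\dd a\,|Q(t;a)-Q(s;a)|\le\int\mu(\dd x)\,|z_x(t)-z_x(s)|\le(1+2\beta)|t-s|$, so $g^{[F]}$ is a continuous path in $(\cW,d_\square)$. Uniform convergence in probability to this path implies convergence in distribution in the Skorokhod space. \qed

\subsection{The nonlinear model and more than two opinions}

In the nonlinear version of the second model \cite[Section 3.5]{BBdHM24}, a disagreeing pair is made active with probability $[\frac12(\pi_++\pi_-)]^q$. Then \eqref{eq:mean} fails in general, and the law of large numbers is left open in \cite[Section 5]{BBdHM24}, as is the case of more than two opinions. Lemmas~\ref{lem:finite}--\ref{lem:indep} use neither \eqref{eq:mean} nor the number of opinions.

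So consider the second model with $p_0>0$, any finite set of opinions, and any symmetric activation probability $\pi(\cdot,\cdot)$. Put
\[
K_t(x,x')=\E\,A_t(\omega;x,x')=p_0\eee^{-t}+\int_0^t\dd s\,\eee^{-s}\,\pi\big(x(t-s),x'(t-s)\big).
\]
Let $\psi$ be a measurable map that sends Lebesgue measure on $[0,1]$ to the law $\mu$ of the root path, and put $g(t;a,b)=K_t(\psi(a),\psi(b))$. Write $\delta_\square$ for the infimum of $d_\square$ over measure-preserving relabellings.

\begin{theorem}
As $n\to\infty$, $\sup_{t\le T}\delta_\square(h^{G_n(t)},g(t))\to0$ in probability.
\end{theorem}

\begin{proof}
For a simple graph $J$ on $[k]$, let $\tau(J,h)=\int_{[0,1]^k}\dd a\prod_{ij\in E(J)}h(a_i,a_j)$. By \cite[Theorem 3.8]{BCLSV08}, graphons $h_n,h\in\cW$ satisfy $\delta_\square(h_n,h)\to0$ if and only if $\tau(J,h_n)\to\tau(J,h)$ for every $J$.

Fix $t$. Lemma~\ref{lem:indep} gives $\E\,\tau(J,h^{G_n(t)})\to\tau(J,g(t))$, since only a fraction $O(1/n)$ of the $k$-tuples repeat a vertex. The same statement for two disjoint copies of $J$ shows that the variance tends to $0$. Hence every subsequence has a further subsequence along which, almost surely, all these densities converge. Thus $\delta_\square(h^{G_n(t)},g(t))\to0$ in probability. Since $|K_t-K_s|\le|t-s|$, on the event in Step III this distance varies by at most $3\Delta$ over each interval. Uniformity in $t$ follows as before.
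\end{proof}

\section{Conclusions}\label{sec:concl}

The two-way feedback was handled by two properties of the models: an edge is determined by its own randomness and the past of its two ends, and with positive probability it is present whatever that past may be. We end with the limits of this approach.
\begin{itemize}
\item The mean size of the pruned tree grows doubly exponentially in $T$. The method therefore says nothing about times of order $n$, for which a diffusion limit is conjectured in \cite{BBdHM24}.
\item The statements in \cite{BBdHM24} on Beta distributions and consensus concern the limit equation as $t\to\infty$. They are separate from the law of large numbers, and we have not revisited them.
\item With global feedback, as in \cite{BBdHM26}, an edge depends on all vertices, and the argument does not apply as it stands.
\end{itemize}

\appendix

\section{The empty initial graph}\label{appA}

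We prove Theorems~\ref{thm:lln}--\ref{thm:unique} for two-way feedback when $\ell=0$. Only the pruning changes. In the third model, exchanging active and inactive in all layers replaces $p_0,\pi^c_\pm$ by $1-p_0,1-\pi^c_\pm$ and preserves $G_n$ and $H$. So we may assume that $p_0=0$. Regard the second model as having one colour and $q=1$. Since edges can appear, there are an opinion $\sigma$ with initial probability $\rho>0$ and a colour $c$ with $\pi^c_\sigma>0$.

Consider a child attached to a ring at time $s>0$. Call it \emph{eligible} if, for some colour, all $q$ clocks of its edge have rung by time $s$. Call it \emph{sure} if it starts with opinion $\sigma$ and, by time $s$, its own clock has not rung, each layer of colour $c$ has rung with last mark at most $\pi^c_\sigma/2$, and no other layer has rung. Whatever the path of the parent, an ineligible child is not a neighbour at time $s$, and a sure child is. Moreover,
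\[
\PP(\text{eligible})\le2(1-\eee^{-s})^q,\qquad \PP(\text{sure})\ge2\ell'(1-\eee^{-s})^q,\qquad \ell'=\tfrac12\rho\,\eee^{-(\beta+q)T}(\pi^c_\sigma/2)^q.
\]

Prune each sequence after its first sure child, and delete the descendants of ineligible children. What remains still determines the root path through \eqref{eq:rule}. Eligibility depends on the edge data alone, so by Wald's identity the mean number of eligible nodes at depth $d$ satisfies $m_d(t)\le(\beta/\ell')\int_0^t\dd s\,m_{d-1}(s)$, with $m_0=1$. There are thus finitely many eligible nodes, each with finitely many children, and the pruned tree is almost surely finite.

Use the same pruning in the exploration of Lemma~\ref{lem:indep}. The left-hand side of \eqref{eq:birthday} tends to $0$ by dominated convergence, which is all that Section~\ref{sec:lln} needs. The root law, and any solution of \eqref{eq:fix} under any convention for $0/0$, give mass at least $\rho\eee^{-\beta T}$ to the constant path $\sigma$. For these laws the denominator in \eqref{eq:alpha} is positive when $t>0$, so Section~\ref{sec:unique} applies unchanged.

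\section{The forward equations}\label{appB}

In \cite{BBdHM24} the law $\nu_t$ of opinion and type is also described by the forward equation of the generator
\[
(\mathcal L_tf)(\sigma,u)=(\one\{\sigma=+\}-u)\,\partial_uf(\sigma,u)+\beta\big[\alpha(t;u)f(+,u)+(1-\alpha(t;u))f(-,u)-f(\sigma,u)\big],
\]
with $\alpha(t;\cdot)$ computed from $\nu_t$ as in \eqref{eq:alpha}. The type has atoms, so we read this equation weakly, for probability measures $\nu_t$ on $\{+,-\}\times[0,1-\eee^{-t}]$. The marginals of $\mu$ solve it, by \eqref{eq:fix} and Dynkin's formula.

There is no other solution. Given one, freeze its $\alpha$. Integration along the drift gives
\[
\nu_t=\eee^{-\beta t}\,\Theta_t\nu_0+\beta\int_0^t\dd s\,\eee^{-\beta(t-s)}\,\Theta_{t-s}U_s\nu_s,
\]
where $\Theta_t$ transports a measure along the drift and $U_s$ resamples the opinion according to $\alpha(s;\cdot)$. Neither map increases total variation, so iteration shows that this linear equation has only one solution. Hence the $\nu_t$ are the marginals of the Markov process with generator $\mathcal L_t$. The law of its opinion path then solves \eqref{eq:fix}, and equals $\mu$ by Theorem~\ref{thm:unique}.

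\end{document}
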